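\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Spectral gaps on complete manifolds by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Schoen and Tran which produce any finite number of gaps in the essential spectrum, on a noncompact covering of a compact manifold and on a complete noncompact manifold of bounded geometry. By truncating functions we show that a manifold with small necks and the disjoint union of its building blocks have $H^1$ unit balls which are close in $L^2$. This locates the spectrum and the gaps in one step, in every dimension $n\geq 2$, without approximate eigenfunctions or elliptic estimates. The metrics obtained are conformal to the given ones.
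\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Let $M$ be a complete Riemannian manifold, always without boundary and of dimension $n\geq2$. The operator $-\Delta$ is self-adjoint and nonnegative on $L^2(M)$, and we write $\sigma(M)$ for its spectrum.

\begin{definition}
The essential spectrum $\ess(M)$ is what remains of $\sigma(M)$ when the isolated eigenvalues of finite multiplicity are removed. A gap in either set is a bounded component of its complement in $\mathbb R$.
\end{definition}

By work of J. Wang \cite{wang} and of Z. Lu and D. Zhou \cite{luzhou}, a complete noncompact manifold whose Ricci curvature is asymptotically nonnegative has no gaps. R. Schoen and H. Tran \cite{ST} showed that bounded geometry, by contrast, allows as many as one wishes. The purpose of this paper is to give a simpler proof of their results. The first concerns coverings, which need not be regular.

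\begin{theorem}\label{intro1}
Let $\tilde M$ be a noncompact covering of a compact manifold $M$, and let $G$ be a positive integer. Every conformal class on $M$ contains a metric whose lift to $\tilde M$ has at least $G$ gaps in its essential spectrum.
\end{theorem}

The second requires no symmetry.

\begin{theorem}\label{intro2}
Suppose that $(M,g_0)$ is complete and noncompact, with bounded curvature and positive injectivity radius, and let $G$ be a positive integer. There is a smooth function $w$, bounded between positive constants, such that $g=w^2g_0$ has bounded curvature, positive injectivity radius, and at least $G$ gaps in its essential spectrum.
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{ST}, with the extra conclusion that the conformal class is preserved. As in \cite{ST}, they follow from a general theorem on manifolds made of compact blocks and small necks, our Theorem \ref{main}. Our version needs the blocks to be close to their models only in $C^0$, and it dispenses with the special classes which \cite{ST} uses in dimensions $2$ and $3$. It does include two conditions which are not written in the definition in \cite{ST}: a bound on the number of holes in a block and, for surfaces, a logarithmic factor in the eigenvalue bound on the necks. Both hold in the applications, and we show that the general theorem is false if either is left out.

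Before \cite{ST}, gaps had been found for periodic conformally flat metrics by E. B. Davies and E. M. Harrell \cite{DH} and by E. L. Green \cite{green}. O. Post \cite{post03} and F. Lled\'o and Post \cite{LP} treated coverings with abelian and with residually finite groups, using small necks or conformal changes together with Floquet theory, and A. Khrabustovskyi \cite{khra} showed how to place the gaps. A later gap theorem of N. Charalambous, H. Leal and Lu \cite{CLL} is based on a generalized Weyl criterion. Closest to our method is Post's use of norm resolvent convergence to produce gaps on noncompact spaces \cite{post06}, a technique which C. Ann\'e and Post applied to small holes and handles \cite{AP1,AP2}. There one constructs linear identification operators between the two $L^2$ spaces and between the two form domains, and checks that they almost intertwine the bilinear forms.

Our argument runs as follows. The quadratic form of $(1-\Delta)^{-1}$ is the square of the support function of the $H^1$ unit ball, regarded as a convex subset of $L^2$. So two manifolds have nearly the same spectrum, and nearly the same essential spectrum, once each function on one is $L^2$-close to some function on the other whose $H^1$ norm is not much larger. The second function need not depend linearly on the first. We may therefore truncate a function at a large height before cutting it off near the necks, and for a bounded function the cost of the cutoff is just the capacity of the holes. This replaces both halves of the proof in \cite{ST}: the approximate eigenspace used to exclude spectrum, and the three constructions of approximate eigenfunctions used to produce it. The only inequalities required are those of Sobolev and Poincar\'e.

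The division into core and neck, the spherical bubbles, and the two cutoff functions are taken from \cite{ST}. Comparing resolvents inside a common Hilbert space is an idea of J. Weidmann (see \cite{PZ}), and Lemma \ref{balls} is a uniform counterpart of U. Mosco's criterion for strong resolvent convergence \cite{mosco}. Extension across small holes goes back to J. Rauch and M. Taylor \cite{RT}, and truncation is a standard device in the theory of capacity.

Section 2 contains the definitions and two lemmas, and Section 3 constructs the metrics. Sections 4 and 5 give one estimate each, on the core and on the neck. The theorems are proved in Section 6. Section 7, on which nothing else depends, shows that the two added conditions are needed.

\section{\textbf{The Class of Manifolds and Preliminaries}}

Functions are real valued, and $\|u\|_{H^1}^2=\int(u^2+|\nabla u|^2)\,dv$. On a complete manifold $H^1$ is the form domain of $-\Delta$, and $C_c^\infty$ is dense in it. For an open set $N$ we let $\lambda_1(N)$ be the infimum of $\int|\nabla u|^2/\int u^2$ over nonzero $u\in C_c^\infty(N)$.

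\subsection{Definitions}
Fix a positive integer $m$ and a finite family $\mathcal X$ of closed Riemannian $n$-manifolds $(X_\alpha,g_\alpha)$, the \emph{models}. Let $\mathcal S$ be the set of all their eigenvalues.

\begin{definition}\label{class}
A complete manifold $(M,g)$ belongs to $\mathcal M^m(\bar\rho,\bar\delta,\Lambda)$ if it contains a nonempty closed region $X$ with smooth boundary, the \emph{core}, with the following properties.
\begin{enumerate}
\item Each component $\hat X$ of $X$ is identified with the complement in some $X_\alpha$ of finitely many open geodesic balls $B_\rho$, the \emph{holes}. Their radii, which may differ, are at most $\bar\rho$, and the doubled balls $B_{2\rho}$ are disjoint. We call $B_{2\rho}\setminus B_\rho$ a \emph{collar} of radius $\rho$.
\item On $\hat X$ we have $(1+\bar\delta)^{-1}g_\alpha\leq g\leq(1+\bar\delta)g_\alpha$.
\item The \emph{neck} $N$, which is the union of $M\setminus X$ and the collars, satisfies $\lambda_1(N)\geq\Lambda$.
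\item Each $\hat X$ has at most $m$ holes.
\item If $n=2$, a component $\hat N$ of $N$ which contains a collar of radius $\rho$ satisfies $\lambda_1(\hat N)\geq\Lambda|\log\rho|$.
\end{enumerate}
\end{definition}

\begin{remark}\label{compare}
Conditions (1)--(3), with $C^1$ closeness in (2), define the class $\mathcal M$ of \cite{ST}. For $n=2,3$ that paper passes to one of two subclasses. In $\mathcal M_0$, infinitely many numbers in $\mathcal S$ have an eigenfunction vanishing at the centers of the holes. In $\mathcal M_1$, each $\hat N$ has volume at most $\bar\delta$, while its diameter and its number of boundary components are at most $\Lambda$. We use neither assumption.
\end{remark}

Filling in the holes of $X$ gives a manifold $Y\supseteq X$, the disjoint union of one model for each component $\hat X$. Thus $\sigma(Y)\subseteq\mathcal S$ consists of the eigenvalues of the models which occur, and $\ess(Y)$ consists of the eigenvalues of those which occur infinitely often.

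The letter $c$ denotes positive constants depending only on $\mathcal X$ and $m$. We always take $\bar\delta\leq1$, and $\bar\rho$ small in terms of $\mathcal X$ and $m$. In particular each $g_\alpha$ is within a factor $2$ of the Euclidean metric in normal coordinates on balls of radius $\sqrt{\bar\rho}>2\bar\rho$.

\subsection{Preliminaries}
For a complete manifold $Z$, possibly disconnected, put
\[
K(Z)=\{u\in H^1(Z):\ \|u\|_{H^1}\leq1\}\subset L^2(Z).
\]
All the spectral theory we need is in the next lemma.

\begin{lemma}\label{balls}
Let $L^2(Z)$ and $L^2(Z')$ be embedded by linear isometries in a Hilbert space $\mathcal H$, and suppose that $K(Z)$ and $K(Z')$ have Hausdorff distance at most $\eta$ in $\mathcal H$. If $\lambda\in\sigma(Z)$ and $(1+\lambda)^{-1}>2\eta$, then there is $\lambda'\in\sigma(Z')$ with
\[
|(1+\lambda)^{-1}-(1+\lambda')^{-1}|\leq2\eta.
\]
The same is true with $\ess$ in place of $\sigma$.
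\end{lemma}

\begin{proof}
Let $R$ equal $(1-\Delta)^{-1}$ on $L^2(Z)$ and zero on its orthogonal complement, and define $R'$ likewise. For $f\in\mathcal H$ and $u\in H^1(Z)$ we have $\langle f,u\rangle=\langle Rf,u\rangle_{H^1}$, so
\[
\sup_{u\in K(Z)}\langle f,u\rangle=\|Rf\|_{H^1}=\langle Rf,f\rangle^{1/2}.
\]
For a unit vector $f$, the numbers $\langle Rf,f\rangle^{1/2}$ and $\langle R'f,f\rangle^{1/2}$ therefore differ by at most $\eta$. Both lie in $[0,1]$, so their squares differ by at most $2\eta$. Since $R-R'$ is self-adjoint, $\|R-R'\|\leq2\eta$.

Let $\tau=(1+\lambda)^{-1}$. By Weyl's criterion there are unit vectors $f_j$ with $(R-\tau)f_j\to0$, tending weakly to zero if $\lambda\in\ess(Z)$. Then $\limsup\|(R'-\tau)f_j\|\leq2\eta$. By the spectral theorem $[\tau-2\eta,\tau+2\eta]$ meets the spectrum of $R'$, and it meets the essential spectrum if the $f_j$ tend weakly to zero. As this interval omits $0$, the point obtained is $(1+\lambda')^{-1}$ with $\lambda'$ as required.
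\end{proof}

The second lemma says that an $H^1$ function has little mass on a small set, uniformly in the holes. Put
\[
\omega(s)=s^{2/n}\quad(n\geq3),\qquad \omega(s)=s|\log s|\quad(n=2).
\]

\begin{lemma}\label{small}
Let $\Omega$ be a model $X_\alpha$ or a core component $\hat X\subseteq X_\alpha$, with the metric $g_\alpha$. If $E\subseteq\Omega$ and $\Vol(E)\leq s\leq e^{-2}$, then for all $u\in H^1(\Omega)$
\[
\int_Eu^2\,dv\leq c\,\omega(s)\,\|u\|^2_{H^1(\Omega)}.
\]
\end{lemma}

\begin{proof}
Let $A=B_2\setminus B_1\subset\mathbb R^n$ and fix a bounded extension operator $\mathcal E:H^1(A)\to H^1(B_2)$. For $u\in H^1(A)$ with mean value $\bar u$, set $\tilde u=\bar u+\mathcal E(u-\bar u)$. The Poincar\'e inequality on $A$ gives
\[
\|\nabla\tilde u\|_{L^2(B_2)}\leq c\|\nabla u\|_{L^2(A)},\qquad
\|\tilde u\|_{L^2(B_2)}\leq c\|u\|_{L^2(A)}+c\|\nabla u\|_{L^2(A)}.
\]
Scaling down to a collar of radius $\rho\leq 1$ only multiplies the last term by $\rho$. The collars are disjoint, so every $u\in H^1(\Omega)$ has an extension with $\|\tilde u\|_{H^1(X_\alpha)}\leq c\|u\|_{H^1(\Omega)}$.

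By H\"older's inequality, $\int_Eu^2\,dv\leq s^{1-2/q}\|\tilde u\|_{L^q}^2$ for $q\geq2$. If $n\geq3$, take $q=2n/(n-2)$ and use the Sobolev inequality $\|\tilde u\|_{L^q}^2\leq c\|\tilde u\|_{H^1}^2$ on $X_\alpha$. On a closed surface the Sobolev inequality reads $\|\tilde u\|_{L^q}^2\leq cq\|\tilde u\|_{H^1}^2$ for $2\leq q<\infty$ (\cite[Section 7.8]{GT} and a partition of unity). There we take $q=|\log s|$, so that $s^{-2/q}=e^2$.
\end{proof}

\section{\textbf{Conformal Examples}}

One construction serves for both theorems of the introduction. It uses the bubbles of \cite[Section 3]{ST}. Since (2) involves no derivatives, we do not have to flatten the metric before inserting them.

\begin{proposition}\label{examples}
Let $\mathcal X$ consist of the unit sphere $\mathbb S^n$, and let $\bar\rho,\bar\delta,\Lambda>0$. Let $(M,g_0)$ be complete, compact or not, with bounded curvature and positive injectivity radius. There is a smooth function $w$, bounded between positive constants, such that $g=w^2g_0$ has bounded curvature and positive injectivity radius, and every Riemannian covering of $(M,g)$, including $(M,g)$ itself, belongs to $\mathcal M^1(\bar\rho,\bar\delta,\Lambda)$. If the covering is noncompact, its core has infinitely many components.
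\end{proposition}

\begin{proof}
Multiply $g_0$ by a constant so large that the injectivity radius exceeds $6$ and, by the Rauch comparison theorem,
\begin{equation}\label{rauch}
(1+\bar\delta)^{-1}dx^2\leq g_0\leq(1+\bar\delta)\,dx^2
\end{equation}
in normal coordinates on every ball of radius $6$. Let $P\subset M$ be a maximal set of points at mutual distance at least $4$. The $g_0$-balls $B_2(p)$, $p\in P$, are disjoint, and the balls $B_4(p)$ cover $M$. Let $r$ be the $g_0$-distance to $P$. Fix a smooth nondecreasing function $\phi$ with $\phi(r)=r$ for $r\leq1$ and $\phi(r)=2$ for $r\geq3/2$, and for $0<t<1/2$ set
\[
w=\frac{2t}{t^2+\phi(r)^2}.
\]

This function is smooth and lies between positive constants, so $g$ is complete and its unit balls have volume bounded below. On each $B_2(p)$ it is the same smooth function of $r^2$, and it is constant elsewhere. By Hessian comparison its gradient and Hessian are bounded, and hence so is the curvature of $g$. A complete manifold with bounded curvature and a positive lower bound on the volume of unit balls has positive injectivity radius \cite[Section 4]{CGT}.

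On a covering, \eqref{rauch} still holds, the preimage of $P$ has the same disjointness and covering properties, and $r$ lifts to the distance from that preimage. We use nothing else below, so it is enough to consider $M$. Note that $P$ is infinite if $M$ is noncompact.

Let $X=\{r\leq1\}$. The metric $4t^2(t^2+|x|^2)^{-2}dx^2$ is that of $\mathbb S^n=\mathbb R^n\cup\{\infty\}$, and in it $x$ has distance $2\arctan(t/|x|)$ from $\infty$. So normal coordinates identify each component of $X$ with a sphere having one hole, of radius $\rho=2\arctan t\in[t,2t]$. Condition (2) follows from \eqref{rauch}, and the neck is $N=\{r>(1-t^2)/2\}$.

A function $f\in C_c^\infty(N)$ vanishes on each $B_{1/4}(p)$. Integration along rays from $p$ gives, in the metric $g_0$,
\[
\int_{B_4(p)}f^2\,dv\leq c\int_{B_4(p)}|\nabla f|^2\,dv.
\]
A point $y$ lies in at most $c$ of these balls, because the corresponding $B_2(p)$ are disjoint subsets of $B_6(y)$. Summing over $p$ gives $\lambda_1(N,g_0)\geq c^{-1}$. On $N$ we have $2t/5\leq w\leq32t$, so $\lambda_1(N,g)\geq c^{-1}t^{-2}$. Thus for small $t$ we have $\rho\leq\bar\rho$, and (3) and (5) hold.
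\end{proof}

\section{\textbf{Truncation on the Core}}

From now on $M\in\mathcal M^m(\bar\rho,\bar\delta,\Lambda)$. We first show that a function on a core component can be made to vanish on the boundary at little cost. In this section all quantities refer to $g_\alpha$.

\begin{proposition}\label{core}
For each smooth function $u$ on $\hat X$ there is a Lipschitz function $v$, vanishing on $\partial\hat X$, with
\[
\|v\|_{H^1(\hat X)}\leq(1+\theta)\|u\|_{H^1(\hat X)},\qquad
\|u-v\|_{L^2(\hat X)}\leq\theta\|u\|_{H^1(\hat X)}.
\]
Here $\theta$ depends only on $\mathcal X$, $m$ and $\bar\rho$, and it tends to $0$ with $\bar\rho$.
\end{proposition}

\begin{proof}
We may assume that $\|u\|_{H^1}=1$. Let $L=|\log\bar\rho|$, and let $r$ be the distance to the set of centers of the holes. Define $\zeta$ to be $0$ for $r\leq\bar\rho$, to be $1$ for $r\geq\sqrt{\bar\rho}$, and to be $2L^{-1}\log(r/\bar\rho)$ in between. Since there are at most $m$ centers and $n\geq2$,
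\[
\int_{\hat X}|\nabla\zeta|^2\,dv\leq cL^{-2}\int_{\bar\rho}^{\sqrt{\bar\rho}}r^{n-3}\,dr\leq cL^{-1}.
\]
Now set
\[
T=L^{1/4},\qquad u_T=\max\{-T,\min\{u,T\}\},\qquad v=\zeta u_T.
\]
Then $v=0$ on $\partial\hat X$. Truncation increases neither $|u|$ nor $|\nabla u|$, so
\[
\|v\|_{H^1}\leq\|u_T\|_{H^1}+T\|\nabla\zeta\|_{L^2}\leq1+cL^{-1/4}.
\]
Moreover $|u-v|\leq|u|$, and $u=v$ outside the set $E=\{|u|>T\}\cup\{r<\sqrt{\bar\rho}\}$. By Chebyshev's inequality $\Vol(E)\leq T^{-2}+c\bar\rho^{\,n/2}\leq cL^{-1/2}$. Lemma \ref{small} gives $\|u-v\|_{L^2}^2\leq c\,\omega(cL^{-1/2})$, which tends to $0$ with $\bar\rho$.
\end{proof}

\section{\textbf{The Estimate on the Neck}}

We next bound the part of a function which lies outside the core.

\begin{proposition}\label{neck}
Every $u\in C_c^\infty(M)$ satisfies
\[
\int_{M\setminus X}u^2\,dv\leq c\Lambda^{-1}\|u\|^2_{H^1(M)}.
\]
\end{proposition}

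\begin{proof}
Let $\chi$ equal $1$ on $M\setminus X$, decrease linearly in the radius from $1$ to $0$ across each collar, and vanish on the rest of $X$. For a component $\hat N$ of $N$ we have $\chi u\in H^1_0(\hat N)$, and so
\begin{equation}\label{dirichlet}
\lambda_1(\hat N)\int_{\hat N\setminus X}u^2\,dv\leq2\int_{\hat N}|\nabla u|^2\,dv+c\sum_{A\subset\hat N}\rho_A^{-2}\int_Au^2\,dv,
\end{equation}
where $A$ runs over the collars and $\rho_A$ is the radius of $A$. Let $\hat X_A$ be the core component containing $A$. The quantity $\rho^{-2}\omega(c\rho^n)$ is bounded if $n\geq3$, and is at most $c|\log\rho|$ if $n=2$. Hence Lemma \ref{small}, with conditions (2), (3) and (5), gives
\[
\rho_A^{-2}\int_Au^2\,dv\leq c\Lambda^{-1}\lambda_1(\hat N)\,\|u\|^2_{H^1(\hat X_A)}.
\]
Insert this in \eqref{dirichlet}, divide by $\lambda_1(\hat N)\geq\Lambda$, and sum over $\hat N$. Each core component is counted at most $m$ times.
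\end{proof}

\section{\textbf{Proof of the Main Theorems}}

The following general statement takes the place of Theorems 6.1 and 7.1 and Propositions 7.1--7.3 of \cite{ST}.

\begin{theorem}\label{main}
Fix $n\geq2$, $\mathcal X$ and $m$. Given $D,d>0$ and a positive integer $G$, there is $\epsilon>0$ such that the following hold for every $M\in\mathcal M^m(\bar\rho,\bar\delta,\Lambda)$ with $\bar\rho,\bar\delta,\Lambda^{-1}<\epsilon$.
\begin{enumerate}
\item[(a)] Each point of $\sigma(M)\cap[0,D]$ is within $d$ of $\sigma(Y)$, and each point of $\sigma(Y)\cap[0,D]$ is within $d$ of $\sigma(M)$. The same is true of the essential spectra.
\item[(b)] The set $\sigma(M)$ has at least $G$ gaps. If $X$ has infinitely many components, then $\ess(M)$ has at least $G$ gaps.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal H=L^2(Y)\oplus L^2(M\setminus X)$. On $X$ the ratio of volume forms $\xi=dv_g/dv_{g_\alpha}$ satisfies $|\xi^{1/2}-1|\leq c\bar\delta$. We embed $L^2(Y)$ in $\mathcal H$ as the first summand, and $L^2(M)$ by the isometry
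\[
u\mapsto(\xi^{1/2}1_Xu,\ u|_{M\setminus X}).
\]
Write $o(1)$ for quantities which tend to $0$ with $\epsilon$ at a rate depending only on $\mathcal X$ and $m$.

Let $Z,Z'$ be $M,Y$ in either order, and let $u\in K(Z)\cap C_c^\infty(Z)$. Then $\|u\|_{L^2(Z\setminus X)}=o(1)$. For $Z=M$ this is Proposition \ref{neck}. For $Z=Y$ it is Lemma \ref{small}, applied in each model to the union of the holes, whose volume is at most $c\bar\rho^{\,n}$.

Apply Proposition \ref{core} to $u$ on each component of $X$, and extend by zero to obtain a compactly supported Lipschitz function $v$ on $Z'$. Square the estimates of that proposition and add them over the components. Passing between $g$ and $g_\alpha$ changes norms by a factor at most $1+c\bar\delta$, so we obtain
\[
\|v\|_{H^1(Z')}\leq1+o(1),\qquad\|u-v\|_{\mathcal H}=o(1).
\]
Dividing $v$ by $1+o(1)$ puts it in $K(Z')$. Since the functions $u$ considered are dense in $K(Z)$, the Hausdorff distance between $K(M)$ and $K(Y)$ is $o(1)$. Lemma \ref{balls} now gives (a).

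For (b), enlarge $D$ until every model has $G+1$ distinct eigenvalues in $[0,D]$, and decrease $d$ until the points of $\mathcal S\cap[0,D]$ are more than $4d$ apart. Let $\mu_0<\dots<\mu_G\leq D$ be eigenvalues of a model occurring in $Y$. By (a), $\sigma(M)$ meets each of the intervals $[\mu_k-d,\mu_k+d]$. It also omits the points $\mu_k+2d$, $0\leq k<G$, which separate these intervals and have distance $2d$ from $\mathcal S$. This gives $G$ gaps. If $X$ has infinitely many components, we choose a model which occurs infinitely often. Then $\mu_k\in\ess(Y)$, and the same argument applies to $\ess(M)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{intro1} and \ref{intro2}]
Take $\epsilon$ from Theorem \ref{main} for $\mathcal X=\{\mathbb S^n\}$ and $m=1$. Apply Proposition \ref{examples} with $\bar\rho,\bar\delta,\Lambda^{-1}<\epsilon$ to $(M,g_0)$, where in Theorem \ref{intro1} we let $g_0$ be any metric in the given conformal class. Part (b), applied to $\tilde M$ and to $M$ respectively, gives the gaps.
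\end{proof}

\section{\textbf{Necessity of the Two Added Conditions}}

We close by showing that neither (4) nor (5) can be deleted from Definition \ref{class}, even within the subclasses described in Remark \ref{compare}. Some such conditions must therefore be understood in Theorems 6.1 and 7.1 of \cite{ST} as well. The mechanism is the familiar one of small resonators; compare \cite{khra,CK}.

\begin{proposition}
Let $\mathcal X=\{\mathbb R^n/\mathbb Z^n\}$, and let $\bar\rho,\bar\delta>0$ and $\Lambda\geq2$. Either delete condition \textup{(4)}, or take $n=2$, $m=3$ and delete condition \textup{(5)}. Then there is a connected manifold in $\mathcal M_0\cap\mathcal M_1$ which satisfies the remaining conditions and has essential spectrum $[0,\infty)$. For each $\mu>0$ there is also one which covers a compact manifold and has $\mu$ in its essential spectrum.
\end{proposition}

\begin{proof}
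The core will be flat, and all holes will be centered on $\{x_1=0\}$, where the eigenfunctions $\sin(2\pi jx_1)$ vanish. Make two holes in the torus and join them by a scaled copy of a fixed handle. At a small enough scale the resulting closed manifold $Z$ satisfies all the conditions. Let $0=\nu_0<\nu_1\leq\cdots$ be its eigenvalues, and given $\mu>0$ choose $k$ with $\nu_{k-1}<\mu\leq\nu_k$.

Fix a point $o\in\{x_1=0\}$ away from the neck. A logarithmic cutoff of the first $k$ eigenfunctions gives a $k$-dimensional space $V$ of functions which vanish near $o$ and have Rayleigh quotient less than $\mu$. A second such cutoff gives a function $\psi$, supported where all of $V$ vanishes and equal to $1$ on a small ball $U$ about $o$. Its Dirichlet integral can be made arbitrarily small.

Fix a nonzero smooth function $0\leq\beta\leq1$ supported in the open unit ball. Mark further holes of radius $\rho$, with disjoint doubles in $U$, and fill the hole centered at $y$ with the metric
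\[
\bigl(1+s\rho^{-2}\beta((x-y)/\rho)\bigr)^{2/n}dx^2,\qquad0\leq s\leq a.
\]
This does not decrease Dirichlet integrals, and it multiplies the volume form by at most $1+a\rho^{-2}$. So each new neck component $B_{2\rho}$ has $\lambda_1\geq c^{-1}(\rho^2+a)^{-1}$. Its volume and diameter tend to $0$ with $a$ and $\rho$, and at $s=a$ its volume is at least $a\rho^{n-2}\int\beta$. We can therefore keep the required conditions while arranging that
\[
\mu\Vol(U)>\int|\nabla\psi|^2\,dv\qquad\text{at }s=a.
\]
Indeed, if (4) is deleted, take $a=\sqrt\rho$ and a number of holes of order $\rho^{1-n}$, so that $\Vol(U)\to\infty$ as $\rho\to0$. If $n=2$ and (5) is deleted, use one new hole, and choose first $a$, then $\psi$, then $\rho$.

The min-max principle applied to $V\oplus\mathbb R\psi$ shows that $\nu_k<\mu$ at $s=a$, whereas $\nu_k\geq\mu$ at $s=0$. By continuity some $s$ gives a closed manifold $Z_\mu$ with eigenvalue $\mu$.

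Cut $Z_\mu$ across the middle of the handle to obtain a cell. The handle does not depend on $\mu$, so these cells can be joined end to end in any doubly infinite sequence. The chain is complete and satisfies the same conditions. If it contains arbitrarily long runs of the cell of $Z_\mu$, repeat the eigenfunction along each run and cut it off in the two end cells. This is a Weyl sequence, so $\mu$ lies in the essential spectrum. The constant chain proves the second assertion. A chain with arbitrarily long runs for every positive rational $\mu$ proves the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP1} C. Ann\'e and O. Post, \emph{Wildly perturbed manifolds: norm resolvent and spectral convergence}, J. Spectr. Theory \textbf{11} (2021), 229--279.

\bibitem{AP2} C. Ann\'e and O. Post, \emph{Manifolds with many small wormholes: norm resolvent and spectral convergence}, arXiv:2501.14368.

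\bibitem{CK} G. Cardone and A. Khrabustovskyi, \emph{Spectrum of the Laplacian on a domain perturbed by small resonators}, arXiv:2203.01971.

\bibitem{CLL} N. Charalambous, H. Leal and Z. Lu, \emph{Spectral gaps on complete Riemannian manifolds}, in Geometry of Submanifolds, Contemp. Math. \textbf{756}, Amer. Math. Soc., 2020.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{DH} E. B. Davies and E. M. Harrell, \emph{Conformally flat Riemannian metrics, Schr\"odinger operators, and semiclassical approximation}, J. Differential Equations \textbf{66} (1987), 165--188.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

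\bibitem{green} E. L. Green, \emph{Spectral theory of Laplace--Beltrami operators with periodic metrics}, J. Differential Equations \textbf{133} (1997), 15--29.

\bibitem{khra} A. Khrabustovskyi, \emph{Periodic Riemannian manifold with preassigned gaps in spectrum of Laplace--Beltrami operator}, J. Differential Equations \textbf{252} (2012), 2339--2369.

\bibitem{LP} F. Lled\'o and O. Post, \emph{Existence of spectral gaps, covering manifolds and residually finite groups}, Rev. Math. Phys. \textbf{20} (2008), 199--231.

\bibitem{luzhou} Z. Lu and D. Zhou, \emph{On the essential spectrum of complete non-compact manifolds}, J. Funct. Anal. \textbf{260} (2011), 3283--3298.

\bibitem{mosco} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. \textbf{123} (1994), 368--421.

\bibitem{post03} O. Post, \emph{Periodic manifolds with spectral gaps}, J. Differential Equations \textbf{187} (2003), 23--45.

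\bibitem{post06} O. Post, \emph{Spectral convergence of quasi-one-dimensional spaces}, Ann. Henri Poincar\'e \textbf{7} (2006), 933--973.

\bibitem{PZ} O. Post and S. Zimmer, \emph{Generalised norm resolvent convergence: comparison of different concepts}, arXiv:2202.03234.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem{ST} R. Schoen and H. Tran, \emph{Complete manifolds with bounded curvature and spectral gaps}, J. Differential Equations \textbf{261} (2016), 2584--2606. Statements and numbering are quoted from arXiv:1510.05046.

\bibitem{wang} J. Wang, \emph{The spectrum of the Laplacian on a manifold of nonnegative Ricci curvature}, Math. Res. Lett. \textbf{4} (1997), 473--479.

\end{thebibliography}

\end{document}
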